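\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A near-linear bound for saturation of edge-ordered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-ordered graph $H$ is \emph{saturating} for an edge-ordered graph $G$ if $H$ avoids $G$, but a copy of $G$ appears whenever a missing edge is inserted below all edges of $H$. Let $sat_m(n,G)$ be the least number of edges of such an $H$ on $n$ vertices. Bo\v{s}kovi\'c and Keszegh discovered that this function can be superlinear. They suggested that it may always be $O(n\log n)$, but no subquadratic bound valid for every $G$ was known.

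We prove that $sat_m(n,G)\le (k-2)n\lceil\log_2 n\rceil$ for every $G$ on $k$ vertices. As a general bound, this is best possible up to a factor of $O(\sqrt{\log n})$. If the lowest edge of $G$ is in no triangle, then the bound improves to $(k-2)n$. For the variant in which the new edge may be inserted anywhere in the order, we obtain the bound $O(n\log n)$ for a wide class of graphs, including all edge-ordered unions of disjoint cliques.
\end{abstract}

\section{Introduction}

A saturation problem asks how sparse a structure can be if it avoids a forbidden pattern and is maximal with this property. For graphs, $0$-$1$ matrices and vertex-ordered graphs the answer is at most linear, whatever the pattern is. This paper is about graphs with a linear order on their \emph{edges}, for which no general bound of this kind was available. We begin with the definitions.

\bigskip
{\bf Edge-ordered graphs.}
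An \emph{edge-ordered graph} is a finite simple graph with a linear order on its edge set. We speak of \emph{lower} and \emph{higher} edges. An \emph{embedding} of $G$ into $H$ is an injection $V(G)\to V(H)$ that sends edges to edges and preserves their order. Its image is a \emph{copy} of $G$. If there is no embedding, then $H$ \emph{avoids} $G$.

Throughout, the forbidden graph $G$ has $k\ge2$ vertices, none of them isolated. Its edges are $e_0<e_1<\dots$, and its lowest edge is $e_0=ab$.

\bigskip
{\bf Saturation functions.}
The label of a new edge can be treated in three ways, and we use the notation of~\cite{BKedge}. Each of the following functions is the minimum number of edges in an $n$-vertex edge-ordered graph that avoids $G$ and has the stated property for every missing edge $uv$.
\begin{itemize}
\item $sat_m(n,G)$: inserting $uv$ below all other edges creates a copy of $G$.
\item $sat_e(n,G)$: inserting $uv$ at every position creates a copy of $G$.
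\item $sat_s(n,G)$: inserting $uv$ at some position creates a copy of $G$.
\end{itemize}
Clearly $sat_s(n,G)\le sat_m(n,G)\le sat_e(n,G)$. The \emph{semisaturation} functions are defined by dropping the requirement that $G$ is avoided and asking for a new copy.

\bigskip
{\bf History of the linear bound.}
Graph saturation goes back to Erd\H{o}s, Hajnal and Moon~\cite{EHM}. K\'aszonyi and Tuza~\cite{KT} proved that every graph has a saturation function in $O(n)$. Following work of Brualdi and Cao~\cite{BC}, Fulek and Keszegh~\cite{FK} showed that the saturation function of a $0$-$1$ matrix is either bounded or linear. Bo\v{s}kovi\'c and Keszegh~\cite{BKvertex} obtained the same dichotomy for vertex-ordered graphs. A recent overview is given in~\cite{BKoriented}.

\bigskip
{\bf History of the edge-ordered problem.}
The extremal theory of edge-ordered graphs was developed by Gerbner et al.~\cite{GMNPTV}. The saturation problem was introduced by Bo\v{s}kovi\'c and Keszegh~\cite{BKedge}, who concentrated on $sat_m$. They found that the linear bound fails.

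\begin{theorem}[\cite{BKedge}]\label{thm:known}
If $e_0$ is not an isolated edge, then $sat_m(n,G)=\Omega(n)$. If $a$ and $b$ have common neighbors $v,w$ with $av<aw$ and $bv>bw$, then $sat_m(n,G)=\Omega(n\sqrt{\log n})$.
\end{theorem}

They proved that the \emph{semisaturation} functions are always $O(n\log n)$, and suggested that the same may be true for $sat_m$. They confirmed this in special cases, for instance when $G-e_0$ is bipartite and $a,b$ have the same closed neighborhood. They also pointed out that they had no subquadratic bound that holds for every $G$.

\bigskip
{\bf Our results about $sat_m$.}
We settle this problem.

\begin{theorem}\label{thm:main}
Every edge-ordered graph $G$ on $k$ vertices satisfies
\[sat_s(n,G)\le sat_m(n,G)\le (k-2)\,n\lceil\log_2 n\rceil .\]
\end{theorem}

By Theorem~\ref{thm:known}, a general bound cannot be smaller by more than a factor of $O(\sqrt{\log n})$. The next theorem shows that superlinear growth requires a triangle on the lowest edge. Its semisaturation analogue is in~\cite{BKedge}.

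\begin{theorem}\label{thm:linear}
If $e_0$ is in no triangle of $G$, then $sat_m(n,G)\le (k-2)n$. If moreover $e_0$ is not an isolated edge, then $sat_m(n,G)=\Theta(n)$.
\end{theorem}

When $e_0$ is isolated, it is open whether $sat_m(n,G)$ is always bounded. This was proved in~\cite{BKedge} when the rest of $G$ is a clique, among other cases. Our construction gives the following extension.

\begin{corollary}\label{cor:bounded}
If $e_0$ is an isolated edge and $e_1$ is in a triangle of $G$, then $sat_m(n,G)=O(1)$.
\end{corollary}

\bigskip
{\bf Our result about $sat_e$.}
A \emph{cut} of $G$ splits its edges into a nonempty initial segment and a nonempty final segment. The \emph{boundary} of the cut is the set of vertices incident to both segments. We call the cut \emph{independent} if its boundary is an independent set of $G$.

\begin{theorem}\label{thm:every}
If every independent cut of $G$ has empty boundary, then $sat_e(n,G)=O(n\log n)$. In particular, this holds for every ordering of a graph in which no component has an independent vertex cutset.
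\end{theorem}

This covers the graphs consisting of a clique and two isolated edges, one lowest and one highest. Some of these have $sat_e(n,G)=\Omega(n\sqrt{\log n})$~\cite{BKedge}. We do not obtain a bound on $sat_e$ for all graphs.

\bigskip
{\bf Method.}
We follow the witness method of Fulek and Keszegh~\cite{FK}. Instead of describing a saturating matrix, they exhibit a matrix that avoids the pattern and has a strip of interchangeable lines in which no entry can be added. The strip can be widened at will, and the rest is filled greedily. Their general upper bound comes from multiplying the row and the column of a single $1$ entry. We multiply the two ends of $e_0$ in the same way.

The layers in Section~\ref{sec:triangle} are those of the semisaturation construction in~\cite{BKedge}. The bounded-degree completion in Section~\ref{sec:notriangle} is an idea of~\cite{KT}. The difficulty is that the multiplied graph may contain $G$, and our contribution is to order its edges so that it does not. To prove this, we view a supposed embedding as a map from $G$ to itself and follow the orbit of $e_0$.

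\section{Witnesses}

A graph that avoids $G$ can be \emph{completed}: we insert new lowest edges, one at a time, as long as this is possible without creating a copy of $G$. The result is saturating in the sense of $sat_m$. For $sat_e$ we do the same, allowing insertions at any position.

\begin{definition}
A \emph{witness} for $G$ with \emph{base} $W$ and \emph{core} $Z$ is an edge-ordered graph $H$ on the disjoint union $W\cup Z$ such that
\begin{itemize}
\item $H$ avoids $G$, and $W$ is independent in $H$;
\item for all distinct $u,v\in W$, inserting $uv$ as the lowest edge creates a copy of $G$ inside $Z\cup\{u,v\}$.
\end{itemize}
It is a \emph{strong witness} if the second property holds for every position of $uv$.
\end{definition}

\begin{observation}\label{obs:witness}
If $G$ has a witness with base of size $n$ and core $Z$, then $sat_m(n,G)\le |Z|n$. If the witness is strong, then $sat_e(n,G)\le |Z|n$.
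\end{observation}

\begin{proof}
This is trivial if $|Z|\ge n$. Otherwise delete $|Z|$ vertices of the base and complete the resulting $n$-vertex graph. No edge inside the base is ever inserted, so every edge meets $Z$.
\end{proof}

\section{Saturation when the lowest edge is in a triangle}\label{sec:triangle}

We start with a lemma about maps from a graph to itself.

\begin{lemma}\label{lem:rigid}
Let $T$ be an edge-ordered graph with lowest edge $ab$, in which every edge is in a triangle. There is no map $\psi\colon V(T)\to V(T)$ with all of the following properties:
\begin{itemize}
\item[(i)] $\psi$ sends every edge to an edge other than $ab$;
\item[(ii)] $e<e'$ implies $\psi(e)\le\psi(e')$;
\item[(iii)] every vertex other than $a$ and $b$ has at most one preimage.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\psi$ exists. Let $e$ be the lowest edge with $\psi(e)\le e$. By (i), $e\ne ab$, so $e$ has an immediate predecessor $e^-$. Since $\psi(e^-)>e^-$, we have $e\le\psi(e^-)\le\psi(e)\le e$. Thus two distinct edges are sent to $e$, and (iii) shows that $e=xc$ with $x\in\{a,b\}$ and $c\notin\{a,b\}$. As $\psi(e)=e$, the vertices $x$ and $c$ are either fixed or exchanged.

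Suppose that $\psi(c)=c$. The sequence $ab,\psi(ab),\psi^2(ab),\dots$ increases until it reaches $e$. By (iii), an edge whose image contains $c$ must itself contain $c$. Going backwards from $e$, we find that $ab$ contains $c$, a contradiction.

Suppose that $x$ and $c$ are exchanged. Take a triangle $xcz$. Triangles are sent to triangles, so $\psi^j(z)\notin\{x,c\}$ for all $j$. Hence $\psi^j(xz)$ contains $x$ exactly when $j$ is even. But by (ii) this sequence of edges is monotone, and so it is eventually constant, a contradiction.
\end{proof}

For the rest of the section, assume that $e_0$ is in a triangle of $G$. Split the edges of $G$ into intervals, starting from the top. Let $I_1$ be the longest triangle-free final segment, let $I_2$ be the longest triangle-free final segment of the remaining edges, and so on. Let $r\ge0$ be the largest number such that
\[G'=G-(I_1\cup\dots\cup I_r)\]
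still has a triangle containing $e_0$. Fix such a triangle $\Delta$. By the maximality of $r$, it has an edge in $I_{r+1}$.

Take a set $W$ and bipartitions $(X_\ell,Y_\ell)$ of $W$, for $1\le \ell\le N$. Let $Z_1,\dots,Z_N$ be disjoint copies of $V(G)\setminus\{a,b\}$. Define $p_\ell\colon W\cup Z_\ell\to V(G)$ by sending $X_\ell$ to $a$, $Y_\ell$ to $b$, and each vertex of $Z_\ell$ to its original. \emph{Layer} $\ell$ consists of those pairs $uv$ in $W\cup Z_\ell$ for which $p_\ell(u)p_\ell(v)$ is an edge of $G$ other than $e_0$. That edge of $G$ is the \emph{type} of $uv$.

Let $H$ be the union of the layers. We order its edges in two parts, breaking ties arbitrarily.
\begin{itemize}
\item The \emph{lower part} consists of the edges whose type is in $G'$. They are sorted first by layer and then by type.
\item The \emph{upper part} consists of the other edges. They come after the lower part and are sorted by type.
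\end{itemize}
Each single layer is sorted by type. So if $u\in X_\ell$ and $v\in Y_\ell$, then inserting $uv$ as the lowest edge creates a copy of $G$ on $Z_\ell\cup\{u,v\}$.

\begin{proposition}\label{prop:triangle}
For every choice of the bipartitions, $H$ avoids $G$.
\end{proposition}

\begin{proof}
The set $W$ is independent, and there are no edges between different sets $Z_\ell$. Hence every triangle of $H$ lies in one layer, and the types of its edges form a triangle of $G-e_0$.

Suppose that $\varphi$ embeds $G$ into $H$. We show by induction on $i\le r$ that no edge below $I_1\cup\dots\cup I_i$ has an image whose type is in $I_1\cup\dots\cup I_i$. This is vacuous for $i=0$. For $i\ge1$, let $d$ be the edge immediately below $I_i$. By induction, the images of $I_i\cup\{d\}$ have no type in $I_1\cup\dots\cup I_{i-1}$. If $\varphi(d)$ had its type in $I_i$, then so would all these images. This is impossible, because $I_i\cup\{d\}$ contains a triangle and $I_i$ does not. So $\varphi(d)$, and with it the image of every lower edge, has its type below $I_i$.

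Consequently $\varphi$ sends all edges of $G'$ into the lower part. Let $\ell$ be the layer containing $\varphi(\Delta)$. The edges of layer $\ell$ form an interval in the lower part, and $\Delta$ contains both $e_0$ and an edge of $I_{r+1}$. So every edge of $G'$ below $I_{r+1}$ is sent into layer $\ell$. Every triangle of $G'$ has such an edge, since $I_{r+1}$ is triangle-free. Therefore all triangles of $G'$ are sent into the lower part of layer $\ell$.

Let $T$ be the union of the triangles of $G'$. Its lowest edge is $e_0$. The map $\psi=p_\ell\circ\varphi$ sends triangles of $G'$ to triangles of $G'-e_0$, so it maps $T$ to itself. It has properties (i)--(iii) of Lemma~\ref{lem:rigid}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $e_0$ is in a triangle]
Let $|W|=n$ and $N=\lceil\log_2 n\rceil$. Give the vertices of $W$ distinct binary strings of length $N$, and let the $\ell$th bipartition be determined by the $\ell$th digit. Every pair is separated by some bipartition. So $H$ is a witness with a core of size $(k-2)N$, and Observation~\ref{obs:witness} applies.
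\end{proof}

The other case of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:linear}, which we prove in the next section.

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Let $F=G-\{a,b\}$, whose lowest edge is $e_1$. Apply Proposition~\ref{prop:triangle} to $F$, with $W=\{w_1,w_2,w_3\}$ and $X_\ell=\{w_\ell\}$ for $\ell=1,2,3$. Add a triangle on $W$ below all other edges, and add isolated vertices until there are $n$ vertices.

This graph avoids $G$. Indeed, the disjoint edges $e_0$ and $e_1$ cannot both be sent into the new triangle, so a copy of $G$ would give a copy of $F$ above that triangle.

For all $i\ne j$, there is a copy of $F$ on $Z_i\cup\{w_i,w_j\}$. Every vertex is missed by one of these copies. So a new lowest edge at an isolated vertex always creates a copy of $G$. The completion therefore has fewer than $3k$ non-isolated vertices.
\end{proof}

\section{Saturation when the lowest edge is in no triangle}\label{sec:notriangle}

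In this section $a$ and $b$ have no common neighbor. One layer will suffice, with every vertex of $W$ playing the roles of both $a$ and $b$. However, the order of its edges has to be chosen with more care.

\bigskip
{\bf The graph.}
Name the ends of $e_0$ so that $e_1$, if it exists, does not contain $b$. Let $t\ge0$ be the largest number such that $e_1,\dots,e_t$ all contain $a$, and write $e_i=ay_i$ for $1\le i\le t$. If the neighbors of $a$ are exactly $b,y_1,\dots,y_t$ and they form an independent set, let $s\le t$ be the largest number such that $y_1,\dots,y_s$ all have degree $1$. Otherwise let $s=0$.

We call $e_0,\dots,e_s$ \emph{omitted} and the other edges of $G$ \emph{kept}. Put
\[Z=V(G)\setminus\{a,b,y_1,\dots,y_s\}.\]
Let $W$ be a linearly ordered set disjoint from $V(G)$. The graph $H$ on $W\cup Z$ has the following edges, each with a kept edge of $G$ as its \emph{type}.
\begin{itemize}
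\item Every edge of $G$ inside $Z$ is an edge of $H$, and is its own type.
\item For every kept edge $xy$ with $x\in\{a,b\}$ and every $u\in W$, the pair $uy$ is an edge of $H$ of type $xy$.
\end{itemize}
Types are well defined because $a$ and $b$ have no common neighbor.

\bigskip
{\bf The blocks.}
For $x\in\{a,b\}$, a \emph{run at $x$} is a maximal interval of kept edges that all contain $x$. If $s<t$, then $\{e_{s+1},\dots,e_t\}$ is a run at $a$, which we call \emph{initial}.

The \emph{anchor} of a non-initial run at $x$ is the highest edge at $x$ below the run. It exists because $e_0$ contains $x$. The anchor of the initial run is the lowest edge at $a$ above the run, if there is one. The \emph{window} of a run with an anchor is the set of edges strictly between the run and its anchor. The window is nonempty, and none of its edges contains $x$.

We partition the edges of $G$ into intervals called \emph{blocks}.
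\begin{itemize}
\item Consider a run at $x$ that has an anchor. Call an edge $xy$ of the run \emph{marked} if $y$ is incident to an edge of the window. If there are marked edges, then the \emph{main block} of the run extends from the end of the run nearest to the anchor up to and including the marked edge farthest from the anchor.
\item An initial run without an anchor is a single block.
\item Every other edge of $G$ forms a block by itself.
\end{itemize}

\bigskip
{\bf The order.}
Sort the edges of $H$ by the blocks of their types. Let $R$ be a block inside a run at $x$. For $u\in W$, \emph{row $u$} of $R$ consists of the edges $uy$ with $xy\in R$, ordered like their types. The edges with type in $R$ are listed row by row, following the order of $W$.

There is one exception. Suppose that the initial run has no anchor, and that $y_{s+1}$ and $b$ have a common neighbor $z\ne a$ with $bz<y_{s+1}z$. Then the rows of the initial run are listed in reverse order.

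For any distinct $u,v\in W$, sending $a$ to $u$, $b$ to $v$, and $Z$ to itself preserves the order of the kept edges.

\begin{proposition}\label{prop:notriangle}
$H$ avoids $G$.
\end{proposition}

Suppose for a contradiction that $\varphi$ embeds $G$ into $H$. For an edge $e$ of $G$, let $\pi(e)$ be the type of $\varphi(e)$. Then
\begin{equation}\label{eq:mono}
e<e'\ \Longrightarrow\ \text{the block of $\pi(e)$ is not above the block of $\pi(e')$.}
\end{equation}
The \emph{orbit} of $e$ is the sequence $e,\pi(e),\pi^2(e),\dots$, which eventually runs around a cycle. This cycle lies in one block. Otherwise, consider the highest block that it meets: an edge entering this block and an edge leaving it would contradict~\eqref{eq:mono}.

Since $Z\subseteq V(G)$, we can also iterate $\varphi$ on vertices, for as long as the values stay in $Z$. Call a vertex \emph{periodic} if it returns to itself. As $\varphi$ is injective, a vertex with a periodic iterate is itself periodic, and lies on the same cycle. The vertices $a$ and $b$ are not in $Z$, so they are not periodic, and their iterates end in $W$.

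\begin{lemma}\label{lem:flip}
There is an $x\in\{a,b\}$ such that $c=\varphi(x)$ is a neighbor of $x$ in $Z$ and $\varphi(c)\in W$. The orbit of every edge containing $x$ ends in the cycle $\{xc\}$.
\end{lemma}

\begin{proof}
Let $C$ consist of $a$, $b$ and their iterates in $Z$. No vertex of $C$ is periodic. Consider an edge $wz$ with $w\in\{a,b\}$. By induction, every edge of its orbit has an end in $C$, and its other end is in $C$, is $z$, or is an iterate of $z$.

The cycle of this orbit is not a single edge inside $Z$, for then both ends of that edge would be periodic. So it lies in a block inside a run at some $x'\in\{a,b\}$. There are two possibilities.
\begin{itemize}
\item[(A)] $\varphi(x')=c'\in Z$. The image of each edge of the cycle contains $c'$, so its type is $x'c'$. Hence the cycle is $\{x'c'\}$, and $\varphi(c')\in W$. We then call $x'$ \emph{flipped}.
\item[(B)] $\varphi(x')\in W$. Each edge $x'v$ of the cycle is followed by $x'\varphi(v)$, so these vertices $v$ form a cycle of $\varphi$. They are outside $C$, and therefore $z$ is one of them. In particular, $z\in Z$ and $z$ is adjacent to $x'$.
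\end{itemize}
Case (B) cannot hold for $e_0$, so some $x\in\{a,b\}$ is flipped. The vertices $a$ and $b$ are not both flipped, since otherwise $\varphi$ would send both ends of the edge $\pi(e_0)=\varphi(a)\varphi(b)$ into $W$. Finally, consider an edge $xz$. In case (B) we would have $x'\ne x$, so $z$ would be a common neighbor of $a$ and $b$. Hence (A) holds, with $x'=x$.
\end{proof}

Fix $x$ and $c$ as in Lemma~\ref{lem:flip}. Let $R$ be the block of $xc$, and let $\rho$ be the run containing it.

\begin{lemma}\label{lem:orbit}
Every edge in the orbit of $e_0$ contains $x$ or $c$.
\end{lemma}

\begin{proof}
Write $e_0=xv_0$. Let $v_1,\dots,v_L$ be the successive iterates of $v_0$ in $Z$, where $L\ge0$, so that $\varphi(v_L)\in W$. These vertices are distinct, and they differ from $c$. Put $f_0=e_0$. For $i\ge1$, let $f_i$ be the unique edge joining $v_i$ to $\{a,b\}$, if there is one. From an edge $f_i$, the orbit continues in one of three ways.
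\begin{itemize}
\item If $f_i=xv_i$ and $i<L$, then the next edge is $cv_{i+1}$. Since $\varphi(c)\in W$ and $W$ is independent, we have $i+1<L$, and the edge after that is $f_{i+2}$.
\item If $f_i=xv_L$, then the next edge is $xc$.
\item If $f_i=v_0v_i$ with $i\ge1$, then the next edges are $v_1v_{i+1},\dots,v_{L-i}v_L$, followed by $f_{L+1-i}$. We call this a \emph{reflection} at $i$.
\end{itemize}
The orbit ends in $\{xc\}$. So the indices of the edges $f_i$ that it visits start at $0$, reach $L$, and do not repeat.

It suffices to exclude reflections. Suppose that the first one is at $i$. Then $i$ is even, and $0,2,\dots,i$ have been visited. If $L$ is odd, then all indices are even, so $L$ is never reached. If $L$ is even, then $L+1-i$ is odd, so a further reflection is needed to reach $L$. The next reflection is at an odd index $j\ge L+1-i$. It leads to $L+1-j$, which is even and at most $i$. This index has already been visited, a contradiction.
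\end{proof}

\begin{lemma}\label{lem:rows}
The following hold.
\begin{itemize}
\item[(i)] Let $e$ contain $x$. If $e$ is in $R$ or above $R$, then $\pi(e)$ is not in a higher block than $e$. If $e$ is in $R$ or below $R$, then $\pi(e)$ is not in a lower block than $e$.
\item[(ii)] If $xy\in R$, then $\varphi(y)\in W$, and $\varphi(xy)$ is in row $\varphi(y)$ of $R$. Thus the edges of $R$ are sent to distinct rows.
\item[(iii)] Let $xy\in R$, and let $f\notin R$ be an edge containing $y$ with $\pi(f)\in R$. Then $xy$ is the edge of $R$ nearest to $f$, and $y\ne c$.
\item[(iv)] If $\rho$ is initial, then $\pi(e)=ac$ for every edge $e$ below $R$. In particular, $\varphi(b)\in W$. Moreover, no edge $f$ above $R$ that contains $b$ has $\pi(f)\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $\pi(e)$ is in a higher block than $e$. By~\eqref{eq:mono}, every edge above $e$ is also sent above the block of $e$. So the orbit of $e$ stays above that block from the first step on. If $e$ is in $R$ or above $R$, this contradicts Lemma~\ref{lem:flip}. The second statement is symmetric.

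(ii) By (i), $\pi(xy)\in R$. The edge $\varphi(xy)$ joins $\varphi(y)$ to $c\in Z$, so $\varphi(y)\in W$.

(iii) Both $\varphi(f)$ and $\varphi(xy)$ are in row $\varphi(y)$. Hence so is the image of every edge between $f$ and $xy$. By (ii), no edge of $R$ lies between them.

Suppose that $y=c$. Then $\varphi(f)=\varphi(c)y'$ for some $xy'\in R$ with $y'\ne c$, while $\varphi(xc)=\varphi(c)c$. A row is ordered like its types, so $xy'$ and $f$ are on the same side of $xc$. This contradicts that $xc$ is the edge of $R$ nearest to $f$.

(iv) Here $x=a$, and all edges in $R$ or below $R$ contain $a$. If $e$ is below $R$, then $\pi(e)$ contains $c$, and by~\eqref{eq:mono} it is not above $R$. So $\pi(e)=ac$. In particular, $\varphi(e_0)$ is in row $\varphi(b)$ of $R$. If $f$ contains $b$, is above $R$ and has $\pi(f)\in R$, then $\varphi(f)$ is in the same row. Then so are the images of all edges of $R$, contrary to (ii).
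\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:notriangle}]
We distinguish three cases.

\medskip
\emph{Case 1: $\rho$ has an anchor $g$, and $R$ is not its main block.}
Then $R=\{xc\}$, and $c$ is not incident to the window. By~\eqref{eq:mono} and Lemma~\ref{lem:rows}(i), $\pi(g)$ lies in $R$, in the block of $g$, or between these blocks. Every edge in this range contains $x$ or belongs to the window. Since $\pi(g)$ contains $c$, it follows that $\pi(g)=xc$.

By~\eqref{eq:mono}, every edge $h$ of the window now has $\pi(h)=xc$. So $h$ contains $\varphi^{-1}(c)=x$. This is a contradiction, as the window is nonempty and has no edge at $x$.

\medskip
\emph{Case 2: $\rho$ has an anchor $g$, and $R$ is its main block.}
Call an edge \emph{outer} if it lies outside $\rho$, on the same side as $g$. Consider the orbit of $e_0$ if $\rho$ is not initial, and the orbit of $g$ if it is. This orbit starts with an outer edge and ends in $xc$. So it contains an outer edge $d$ such that $\pi(d)$ is not outer. Since $R$ is the block of $\rho$ nearest to $g$, \eqref{eq:mono} gives $\pi(d)\in R$.

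We claim that $d$ contains $x$. By Lemma~\ref{lem:rows}(iii), it does not contain $c$. If $\rho$ is not initial, the claim now follows from Lemma~\ref{lem:orbit}. If $\rho$ is initial, then $\varphi(a)=c$ and $\varphi(b),\varphi(c)\in W$. So every edge in the orbit of $g$ contains $a$, $b$ or $c$, and Lemma~\ref{lem:rows}(iv) excludes $b$. This proves the claim.

The window therefore lies between $d$ and $R$. By~\eqref{eq:mono}, $\pi(h)\in R$ for every edge $h$ of the window. Let $xy$ be the edge of $R$ farthest from $g$. It is marked, so $y$ is incident to such an edge $h$. By Lemma~\ref{lem:rows}(iii), $xy$ is also the edge of $R$ nearest to $h$, and $y\ne c$. The first conclusion gives $R=\{xy\}$, and the second then contradicts $xc\in R$.

\medskip
\emph{Case 3: $\rho$ has no anchor.}
Now $x=a$ and $R=\rho=\{e_{s+1},\dots,e_t\}$, and the neighbors of $a$ are exactly $b,y_1,\dots,y_t$. By Lemma~\ref{lem:rows}(ii) and (iv), they are all sent into $W$, so they form an independent set. By the definition of $s$, the vertex $y=y_{s+1}$ has a neighbor other than $a$. Note also that the type of an edge of $H$ meeting $W$ either lies in $R$ or contains $b$.

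Let $B$ be the set of neighbors of $b$ other than $a$. For $z\in B$, the edge $bz$ is above $R$, so $\pi(bz)\notin R$ by Lemma~\ref{lem:rows}(iv). Hence $\varphi(z)\in B$. The edges of $H$ from $\varphi(b)$ to $B$ are ordered like the edges of $G$ from $b$ to $B$. As $\varphi$ preserves the order, it fixes every vertex of $B$.

Let $z\ne a$ be a neighbor of $y$. The edge $yz$ is above $R$, and $ay$ is the lowest edge of $R$. If $\pi(yz)\in R$, then Lemma~\ref{lem:rows}(iii) gives both $R=\{ay\}$ and $y\ne c$, which is impossible. So $\varphi(z)\in B$, and injectivity gives $z=\varphi(z)\in B$. Thus $\varphi(bz)=\varphi(b)z$ and $\varphi(yz)=\varphi(y)z$ both have type $bz$. It follows that, for every neighbor $z\ne a$ of $y$,
\[bz<yz\quad\Longleftrightarrow\quad \varphi(b)\text{ precedes }\varphi(y)\text{ in }W.\]
So the rows of $R$ were reversed exactly when $\varphi(b)$ precedes $\varphi(y)$ in $W$. In either event, row $\varphi(y)$ of $R$ comes before row $\varphi(b)$. Then $\varphi(ay)<\varphi(ab)$, although $ab$ is the lowest edge of $G$. This contradiction completes the proof.
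\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The upper bound is trivial for $n\le k-2$. Otherwise, choose $W$ so that $H$ has $n$ vertices, and complete $H$.

Suppose that some $u\in W$ acquires $s+1$ neighbors in $W$. The edges to these neighbors are below all edges of $H$. Send $a$ to $u$, send $b,y_1,\dots,y_s$ to these neighbors in increasing order of the edges, and send $Z$ to itself. This is an embedding of $G$, a contradiction. So the completion has at most $sn/2$ edges inside $W$, and at most $|Z|n+sn/2\le(k-2)n$ edges in total. The lower bound is part of Theorem~\ref{thm:known}.
\end{proof}

\section{Saturation with arbitrary labels}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
By Observation~\ref{obs:witness}, it suffices to find, on any base $W$ with $|W|\ge2$, a strong witness with a core of size $O(\log|W|)$. We use induction on the number of edges of $G$.

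Suppose first that $G$ has no independent cut. We claim that $G$ has a witness with a core of this size. If $e_0$ is in a triangle, we built one in Section~\ref{sec:triangle}. Otherwise the graph of Section~\ref{sec:notriangle} is a witness, provided that $s=0$. If $s\ge1$ and $e_t$ is not the highest edge, then the boundary of the cut just above $e_t$ is contained in the independent set $\{b,y_1,\dots,y_t\}$. If $s\ge1$ and $e_t$ is the highest edge, then the cut just above $e_0$ has boundary $\{a\}$. Both cuts would be independent, so indeed $s=0$.

Let $H^+$ be such a witness. Apply the same claim to $G$ with its order reversed, and reverse the result. This gives a graph $H^-$ with base $W$ that avoids $G$, in which a new highest edge inside $W$ always creates a copy of $G$. Take the two cores disjoint, and let $H=H^-\cup H^+$, with all edges of $H^-$ below those of $H^+$.

A copy of $G$ in $H$ would use edges of both parts. It would thus determine a cut of $G$ whose boundary is sent into $W$, and this cut would be independent. So $H$ avoids $G$. A new edge inside $W$ is either below all of $H^+$ or above all of $H^-$, and in both cases it creates the required copy. Hence $H$ is a strong witness.

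Suppose now that $G$ has an independent cut. Its boundary is empty, so $G$ is the vertex-disjoint union of graphs $G_1$ and $G_2$, with all edges of $G_1$ below those of $G_2$. Both satisfy the hypothesis of the theorem. Take two new vertices $p,q$. For $i=1,2$, let $H_i$ be a strong witness for $G_i$ with base $W\cup\{p,q\}$, where the cores $Z_1$ and $Z_2$ are disjoint. Let $H$ consist of the edges of $H_1$, followed by the edge $pq$, followed by the edges of $H_2$. Its base is $W$, and its core is $Z_1\cup Z_2\cup\{p,q\}$.

In $H$, the highest edge of any copy of $G_1$ is at least $pq$, and the lowest edge of any copy of $G_2$ is at most $pq$. So $H$ avoids $G$. Now insert an edge $uv$ inside $W$, say below $pq$. We get a copy of $G_1$ inside $Z_1\cup\{u,v\}$ that lies below $pq$. There is also a copy of $G_2$ inside $Z_2\cup\{p,q\}$ with lowest edge $pq$. Together they form a copy of $G$. An insertion above $pq$ is symmetric, so $H$ is a strong witness.

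For the last sentence of the theorem, consider an independent cut with nonempty boundary, and a component $D$ of $G$ that meets the boundary. Then $D$ has edges in both segments, and every edge has an end outside the boundary. So $D$ has vertices incident only to the initial segment and vertices incident only to the final segment. No edge joins these two sets. Hence the boundary vertices in $D$ form an independent cutset of $D$.
\end{proof}

\section{Discussion}

The functions $sat_m$ and $sat_s$ obey the same general bound $O(n\log n)$ as the semisaturation functions, and $sat_m$ is at most linear unless the lowest edge is in a triangle. We have not tried to determine the exact growth in the superlinear cases. Two further questions from~\cite{BKedge} are only partly answered here.

The first is whether $sat_e(n,G)$ is near-linear for every $G$. The remaining graphs have an independent cut with nonempty boundary. Along such a cut, the two witnesses $H^-$ and $H^+$ may combine into a copy of $G$. For an empty boundary we prevented this by letting the two sides share one edge. We do not know a substitute for this edge that works for all boundaries.

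The second is whether $sat_m(n,G)$ is bounded whenever $e_0$ is isolated. By Corollary~\ref{cor:bounded}, it remains to treat the case in which $e_1$ is in no triangle. A positive answer, together with Theorem~\ref{thm:linear}, would determine the order of magnitude of $sat_m(n,G)$ for every $G$ whose lowest edge is in no triangle.

\begin{thebibliography}{9}

\bibitem{BKvertex}
V.~Bo\v{s}kovi\'c and B.~Keszegh.
Saturation of ordered graphs.
\emph{SIAM J. Discrete Math.} 37 (2023), 1118--1141.

\bibitem{BKedge}
V.~Bo\v{s}kovi\'c and B.~Keszegh.
Saturation of edge-ordered graphs.
arXiv:2408.00457.

\bibitem{BKoriented}
V.~Bo\v{s}kovi\'c and B.~Keszegh.
Saturation and semisaturation of oriented graphs.
arXiv:2610.18600.

\bibitem{BC}
R.~A. Brualdi and L.~Cao.
Pattern-avoiding $(0,1)$-matrices and bases of permutation matrices.
\emph{Discrete Appl. Math.} 304 (2021), 196--211.

\bibitem{EHM}
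P.~Erd\H{o}s, A.~Hajnal and J.~W. Moon.
A problem in graph theory.
\emph{Amer. Math. Monthly} 71 (1964), 1107--1110.

\bibitem{FK}
R.~Fulek and B.~Keszegh.
Saturation problems about forbidden $0$-$1$ submatrices.
\emph{SIAM J. Discrete Math.} 35 (2021), 1964--1977.

\bibitem{GMNPTV}
D.~Gerbner, A.~Methuku, D.~T. Nagy, D.~P\'alv\"olgyi, G.~Tardos and M.~Vizer.
Tur\'an problems for edge-ordered graphs.
\emph{J. Combin. Theory Ser. B} 160 (2023), 66--113.

\bibitem{KT}
L.~K\'aszonyi and Zs.~Tuza.
Saturated graphs with minimal number of edges.
\emph{J. Graph Theory} 10 (1986), 203--210.

\end{thebibliography}

\end{document}
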